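# WHEN STRAIN RELAXATION ENDS TWO-DIMENSIONAL GROWTH: A CRITERION AND EXACT ROUGHNESS LAWS FOR FACETED FILMS AND SUPERLATTICES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the release of epitaxial strain makes a faceted film grow rough. In three-dimensional anisotropic elasticity, the flat surface is locally stable if its step energy exceeds a threshold fixed by the buried defects, and unstable below it. The threshold is zero for a coherent film, finite for a periodic dislocation network, and infinite for a random grid of any density. In a model of attachment-limited growth, a film over a periodic network returns to exact flatness. Over a random grid its roughness grows as the square root of the thickness, with an explicit prefactor independent of the step energy. For superlattices this gives a cumulative roughness exponent of 1/2, to be compared with 0.51 measured in YBa₂Cu₃O₇₋ₓ/PrBa₂Cu₃O₇. We also find the initial roughening rate at large step energy.

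## INTRODUCTION

Oxide heterostructures need interfaces that are flat on the scale of a unit cell. Each interface is a former growth front, so it matters how long a film can keep growing in a two-dimensional (2D) mode, and how fast roughness accumulates once that mode is lost.

Varela *et al.* [1] found that YBa₂Cu₃O₇₋ₓ (YBCO) layers in superlattices with PrBa₂Cu₃O₇ grow block by block while strained, and become rough when the strain relaxes at 3–4 unit cells. The roughness of the $N$th bilayer then follows $N^{0.51}$, with a lateral scale comparable to the sample thickness. They concluded that relaxation triggers three-dimensional (3D) growth. The classical elastic instability [2] does not explain this, since it weakens as the strain is released. A coherent facet is in any case metastable [3,4].

Buried dislocations offer another route. Their strain fields were proposed long ago as a cause of cross-hatch roughness [5]. The resulting waviness has been calculated for smooth surface energies [6] and simulated for disordered networks [7,8]. There are also slip-step models [9] and a variational theory of dislocated films [10]. To our knowledge, none of this work decides whether a given network destroys a *facet*, which resists inhomogeneous stress up to a threshold, or derives an exact law for the roughness that follows.

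Here we answer both questions. The correlation reported in [1] is replaced by a sharp criterion, which shows that relaxation alone does not suffice: the order of the network decides the growth mode. The competition between random forces and step energy is of the Imry–Ma type [11]. Our results are theorems about the model stated next; we report no new measurements.

## MODEL

The film occupies $0<z<h+\phi(x,y)$ on a thick substrate. It is linearly elastic and contains a fixed, buried dislocation network. The network is stationary in the statistical sense, and a periodic network is included by giving it a random origin. We write $\langle\cdot\rangle$ for the average, $\|\cdot\|$ for the rms norm and $\|\cdot\|_n$ for the $L^n$ norm. The mean of $\phi$ is zero and the roughness is $w=\|\phi\|$.

Let $U(x,y)$ be the elastic energy density at the surface of the flat film, and put $f=\langle U\rangle-U$. A crystal built of rectangular blocks has an excess surface energy per unit area

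$$J(\phi)=\tau\langle|\phi_x|+|\phi_y|\rangle ,$$

where $\tau>0$ is the step free energy divided by the step height. We identify 2D growth with persistence of the flat facet.

Let $\mathcal C$ be the closed convex set of square-integrable fields $\kappa=-\operatorname{div}\xi$, with $\xi$ stationary and both components bounded by $\tau$. Then $J(\phi)=\sup_{\kappa\in\mathcal C}\langle\kappa\phi\rangle$, which also defines $J$ for nonsmooth profiles. Put

$$\tau^*=\sup_\phi\frac{\langle f\phi\rangle}{\langle|\phi_x|+|\phi_y|\rangle},\qquad \delta(f)=\min_{\kappa\in\mathcal C}\|f-\kappa\| . \tag{1}$$

The supremum may be taken over smooth bounded profiles. It is the dual norm of total variation [12], and by duality $\delta(f)=0$ exactly when $\tau\ge\tau^*$.

For growth we use attachment-limited kinetics [13]. The local velocity is the deposition rate $R$ minus a mobility $M$ times the excess chemical potential. With $m=M/R$,

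$$\partial_h\phi=m(f-\kappa),\qquad \kappa\in\mathcal C,\quad \langle\kappa\phi\rangle=J(\phi). \tag{2}$$

Here $\kappa$ is the crystalline curvature. Equation (2) is a forced gradient flow of a convex functional and has a unique solution [14]. Unless stated otherwise, $\phi=0$ at an initial thickness $h_0>0$. In (2), $f$ is evaluated for the flat film of thickness $h$. The leading elastic feedback of $\phi$ is estimated below, and Theorem 1 does not use this approximation.

For explicit laws we take equal isotropic elastic constants in film and substrate, with Poisson ratio $\nu$ and $E'=E/(1-\nu^2)$. The misfit is $\varepsilon$. A *grid* consists of two independent arrays of interfacial edge dislocations, at $x=x_i$ and $y=y_j$, with densities $\rho_1,\rho_2$ and in-plane Burgers vectors of length $b$. A *random grid* has Poisson positions. Positional disorder of this kind is routinely inferred from x-ray diffraction [15].

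One dislocation relieves the surface strain by $bK_h(x)$, where [16]

$$K_h(x)=\frac{2hx^2}{\pi(x^2+h^2)^2},\qquad \hat K_h(k)=(1-|k|h)e^{-|k|h}.$$

Let $p(x)=b\sum_iK_h(x-x_i)-\rho_1b$, and define $q(y)$ likewise. The surface strains are $e_1=\varepsilon-\rho_1b-p$ and $e_2=\varepsilon-\rho_2b-q$, and $U=\frac12E'(e_1^2+e_2^2+2\nu e_1e_2)$. Therefore

$$f=g_1(x)+g_2(y)-\nu E'pq,\qquad g_1=\sigma_1p-\tfrac12E'\left(p^2-\langle p^2\rangle\right). \tag{3}$$

The mean residual stress is $\sigma_1=E'[\varepsilon-\rho_1b+\nu(\varepsilon-\rho_2b)]$, and $g_2,\sigma_2$ are defined symmetrically.

## RESULTS AND DISCUSSION

We first ask whether the flat surface is stable. The answer involves no kinetic assumption.

**Theorem 1.** *Allow arbitrary positive definite elastic constants and arbitrary buried defects, provided a slab beneath the surface is homogeneous and defect-free.*

*(a) In a periodic cell, the flat film is a strict local energy minimum among Lipschitz profiles of equal volume if $\tau>\tau^*$. It is not a local minimum if $\tau<\tau^*$.*

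*(b) For an infinite ergodic network with $\tau<\tau^*$, the energy is almost surely lowered by arbitrarily small, compactly supported, volume-preserving perturbations.*

*(c) If $S$ is the spectral measure of $f$, then $\tau^{*2}\ge\frac12\int|k|^{-2}\,dS(k)$.*

*Proof.* Let $\beta$ be the elastic distortion of the flat film and $W$ the elastic energy density. Map the flat film onto the perturbed one by $z\mapsto z+\chi(z)\phi$, where $\chi$ rises smoothly from 0 to 1 across the slab. Put $G=\nabla(\chi\phi)$. Every state with the same defects pulls back to $\beta+\nabla u$ with $u$ periodic, and has energy density

$$W\big((\beta+\nabla u)(I+e_z\otimes G)^{-1}\big)(1+G_z).$$

The field $\beta$ is smooth in the slab, and $G=0$ outside it. For small $G$ this density equals

$$W(\beta)+W'(\beta):\nabla u+W(\nabla u)+P\cdot G+O\left(|G|^2+|G||\nabla u|+|G||\nabla u|^2\right),$$

where $P_j=W\delta_{jz}-W'_{ij}\beta_{iz}$ is a component of Eshelby's tensor.

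The second term integrates to zero by mechanical equilibrium. In the slab $\operatorname{div}W'=0$ and $\operatorname{curl}\beta=0$, so $\operatorname{div}P=0$. At the traction-free surface $P_z=U$. Hence $\int P\cdot G=\int U\phi$.

Choosing $u=0$ bounds the minimum over $u$ from above. Korn's inequality in the slab and Young's inequality bound it from below. Both bounds have errors $O(\int\phi^2+|\nabla\phi|^2)$. By the $L^1$ Poincaré inequality, the total energy change per unit area is

$$J(\phi)-\langle f\phi\rangle+O\big(\|\phi\|_{W^{1,\infty}}\langle|\nabla\phi|\rangle\big). \tag{4}$$

If $\tau>\tau^*$, the first two terms total at least $(\tau-\tau^*)\langle|\nabla\phi|\rangle$ and dominate the error. If $\tau<\tau^*$, some smooth $\phi$ makes their sum negative, and a small multiple of it lowers the energy. This proves (a).

For (b), take a smooth bounded stationary $\phi$ with zero mean and $\langle f\phi\rangle>J(\phi)$. Cut it off outside a square of side $\ell$, and subtract a multiple of the cutoff function to restore the volume. By the ergodic theorem that multiple tends to zero, and the first-order energy is $\ell^2[J(\phi)-\langle f\phi\rangle+o(1)]<0$ as $\ell\to\infty$. The upper bound with $u=0$ is local, so it applies to small multiples of this profile.

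For (c), take $\hat\phi=\hat f/|k|^2$ on an annulus in $k$, and zero elsewhere. Let $s$ be the integral of $|k|^{-2}dS$ over the annulus. Then $\langle f\phi\rangle=\langle|\nabla\phi|^2\rangle=s$ and $\langle|\phi_x|+|\phi_y|\rangle\le\sqrt{2s}$. So $\tau^*\ge\sqrt{s/2}$, and we let the annulus exhaust the plane. ∎

A smooth wetting potential or a finite surface stiffness only adds to the error term in (4), so neither moves the threshold. A coherent film has $f=0$ and $\tau^*=0$, which recovers the known stability of a strained facet [4]. By (c), no step energy can protect a facet once the spectral density of $f$ is bounded below near $k=0$, whatever the shape of the dislocation lines.

To follow the roughness during growth we need two estimates.

**Lemma.** *Let $\bar f$ be the average of $f$ over thicknesses in $[h_0,h]$. Then*

$$m(h-h_0)\,\delta(\bar f)\le w(h)\le m\int_{h_0}^h\delta(f)\,dz. \tag{5}$$

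*For any field $\psi(h)$, with $r=mf-\partial_h\psi$,*

$$\|\phi-\psi\|(h)\le\|\phi-\psi\|(h_0)+2\int_{h_0}^h\|r\|\,dz+\Big(2\int_{h_0}^hmJ(\psi)\,dz\Big)^{1/2}. \tag{6}$$

*Proof.* Integrating (2) gives $\phi=m(h-h_0)(\bar f-\bar\kappa)$, and $\bar\kappa\in\mathcal C$ by convexity. This is the lower bound in (5). If $\kappa_0$ is the point of $\mathcal C$ nearest to $f$, then

$$ww'=m[\langle f\phi\rangle-J(\phi)]\le m\langle(f-\kappa_0)\phi\rangle\le m\,\delta(f)\,w, \tag{7}$$

which gives the upper bound.

For $e=\phi-\psi$ we have $\partial_he=r-m\kappa$. Hence

$$\tfrac12\partial_h\|e\|^2\le\|r\|\|e\|+m[J(\psi)-J(\phi)].$$

Drop $J(\phi)\ge0$ and integrate. The supremum $a$ of $\|e\|$ on $[h_0,h]$ satisfies $a^2\le\|e(h_0)\|^2+2a\int\|r\|+2\int mJ(\psi)$, which implies (6). ∎

By (2) and (5), the film stays exactly flat for as long as $\tau\ge\tau^*$, and no longer. The next result separates ordered from disordered relaxation.

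**Theorem 2.** *Under the growth law (2):*

*(a) Over any periodic network, roughness with the same periodicity vanishes at a finite thickness and remains zero. Over a grid of equally spaced dislocations, the film never roughens if*

$$\tau\ge\frac b2\left[\max_i|\sigma_i|+\frac{2(1+|\nu|)E'b}{\pi h_0}\right]. \tag{8}$$

*(b) Over a random grid of any positive density, $\tau^*=\infty$, and $w(h)>0$ for every $\tau$ and every $h>h_0$. As $h\to\infty$,*

$$w(h)=mb\sqrt{\frac{(\rho_1\sigma_1^2+\rho_2\sigma_2^2)\,h}{2\pi}}+O(h^{1/4}), \tag{9}$$

$$\langle\phi(x,y)\phi(0,0)\rangle=\frac{m^2b^2h}{2\pi}\left[\frac{\rho_1\sigma_1^2}{1+(x/2h)^2}+\frac{\rho_2\sigma_2^2}{1+(y/2h)^2}\right]+O(h^{3/4}). \tag{10}$$

*(c) In a superlattice over a random grid, let $\varepsilon$ and $m$ vary periodically with thickness. Then (9) and (10) hold with each $m\sigma_i$ replaced by its average over a period.*

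*Proof.* (a) The 2D Sobolev inequality on the period cell gives $w\le C_0J(\phi)/\tau$. The equality in (7) then yields $w'\le m(\|f\|-\tau/C_0)$ while $w>0$. All nonconstant Fourier modes of the strain decay exponentially with distance from the network, so $\|f\|\to0$. Thus $w$ reaches zero and stays there.

For (8), note that if a nonnegative periodic function has integral $A$ per period, its fluctuating part has a primitive bounded by $A/2$. So $p$ has a primitive bounded by $b/2$. Since $\int|p|\le2b$ over a period, $p^2-\langle p^2\rangle$ has a primitive bounded by $b\|p\|_\infty$. For spacing $d$, with $t_n=2\pi nh/d$,

$$\|p\|_\infty\le\frac{2b}d\sum_{n\ge1}(1+t_n)e^{-t_n}\le\frac{2b}{\pi h}.$$

The same bounds hold for $q$. Integrate $g_1-\nu E'pq$ in $x$ and $g_2$ in $y$. This writes $f=-\operatorname{div}\xi$, with both components bounded by the right side of (8). So $\delta(f)=0$ for all $h\ge h_0$, and (5) gives $w=0$.

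(b) The joint cumulants of $p$ of order $n\ge2$ are

$$\rho_1b^n\int\prod_{l=1}^nK_h(x_l-u)\,du. \tag{11}$$

With $F=\sigma_1bK_h-\frac12E'b^2K_h^2$, they give

$$\langle g_1(0)g_1(x)\rangle=\rho_1\int F(u)F(u+x)\,du+\tfrac12E'^2\rho_1^2b^4\,(K_h*K_h)(x)^2 .$$

Parseval's identity gives $\int K_h^2=1/(4\pi h)$ and $\int(K_h*K_h)^2=15/(128\pi h)$. The spectral density of $g_i$ is therefore continuous, and its value at $k=0$ is

$$D_i=\rho_ib^2\left(\sigma_i-\frac{E'b}{8\pi h}\right)^2+\frac{15E'^2\rho_i^2b^4}{256\pi h}. \tag{12}$$

This is positive when $\rho_i>0$. The three terms of $f$ in (3) are uncorrelated, so the integral in Theorem 1(c) diverges and $\tau^*=\infty$.

The same argument applies to $\bar f$. In the last term, $K_h*K_h$ is replaced by its thickness average, which has integral 1 and so is not zero. Hence $\delta(\bar f)>0$, and $w>0$ by (5).

For the growth law, observe that

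$$K_h=\partial_hL_h,\qquad L_h(x)=\frac{h^2}{\pi(x^2+h^2)}.$$

Let $\psi$ be the fluctuating part of

$$mb\Big[\sigma_1\sum_iL_h(x-x_i)+\sigma_2\sum_jL_h(y-y_j)\Big].$$

Then $\partial_h\psi=m(\sigma_1p+\sigma_2q)$, so $r$ consists of the quadratic terms in (3). By (11), $\|p\|_4^2$ and $\|q\|_4^2$ are $O(1/h)$, and hence so is $\|r\|$. Since $\int(\partial_xL_h)^2=1/(4\pi h)$,

$$J(\psi)\le\tau mb\sum_i|\sigma_i|\sqrt{\rho_i/4\pi h}.$$

Inequality (6) now gives

$$\|\phi-\psi\|\le m\Big(2\tau b\sum_i|\sigma_i|\sqrt{\rho_i}\Big)^{1/2}(h/\pi)^{1/4}+O(\ln h). \tag{13}$$

Finally, $(L_h*L_h)(x)=(h/2\pi)[1+(x/2h)^2]^{-1}$. So the covariance of $\psi$ is exactly the leading term of (10), and (13) proves (9) and (10).

(c) Laterally uniform layering changes only the value of $\varepsilon$ in (3), and (6) holds for variable $m$. Let $a_i$ be the period average of $m\sigma_i$, and let $Q_i(h)$ be a periodic primitive of $m\sigma_i-a_i$. In $\psi$, replace $m\sigma_iL_h$ by $a_iL_h+Q_iK_h$.

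The $L^2$ norms of $\partial_hK_h$ and $\partial_xK_h$ are $O(h^{-3/2})$. Therefore $r$ and $J(\psi)$ change only by $O(h^{-3/2})$. The added part of $\psi$ has norm $O(h^{-1/2})$, and the argument of (b) applies. ∎

Two films with the same misfit, step energy and dislocation density can thus grow in different modes. If (8) holds, the one with equally spaced dislocations stays flat. The one with randomly placed dislocations roughens at once, and without bound if it retains any residual stress.

The step energy is absent from the leading term of (9). By (13), it sets the thickness $h_\times\sim\tau^2/(\rho\sigma^2b^2)$ beyond which that term dominates. It also controls the onset of roughening, which we now calculate.

**Theorem 3.** *Over a random grid, $w'(h_0)=m\,\delta(f(h_0))$. As $\tau\to\infty$ with all other parameters fixed,*

$$w'(h_0)=\frac{\pi}{\sqrt{24}}\,\frac{m\sqrt{D_1^2+D_2^2}}{\tau}\,[1+o(1)], \tag{14}$$

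*where $D_i$ is given by (12) at $h=h_0$.*

The constant comes from a known result on taut strings. For a continuous function $X$, let $I_T[X]$ be the minimum of $\int_0^TY'^2$ over functions $Y$ with $|Y-X|\le1$ on $[0,T]$ and $Y=X$ at both ends. For a standard Wiener process $B$,

$$\lim_{T\to\infty}\langle I_T[B]\rangle/T=\pi^2/24. \tag{15}$$

Lifshits and Setterqvist proved that the limit exists [17], and Lifshits and Podchishchailov found its value [18].

*Proof.* The first statement follows from (5) and the continuity of $f$ in $h$. For (14), we treat one array and then the crossings.

*One array.* Let $\delta_1$ be the minimum of $\|g_1+\xi'\|$ over stationary $\xi(x)$ with $|\xi|\le\tau$. The cumulants (11) are bounded and integrable in $n-1$ of their arguments. By the product formula for cumulants [19], so are those of $g_1$. The $n$th cumulant of $\int_0^tg_1$ is therefore $O(\min(t,t^n))$.

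Define

$$X(t)=\tau^{-1}\int_0^{\tau^2t/D_1}g_1\,dx.$$

Its joint cumulants of order above two vanish as $\tau\to\infty$, and its covariance tends to that of $B$. Also $\langle|X(t)-X(s)|^{2n}\rangle\le C_n|t-s|^n$ uniformly in $\tau$. By Kolmogorov's criterion, $X$ converges in law to $B$ on $[0,T]$, and its Hölder constant $H$ of exponent $1/3$ has uniformly bounded moments.

The functional $I_T$ is continuous in the uniform norm. Lower semicontinuity follows from weak compactness. For upper semicontinuity, mix the minimizer with a small fraction of a smooth path strictly inside the tube, and correct the end points by a linear function.

Piecewise linear interpolation of $X$ with mesh of order $\min(T,H^{-3})$ gives $I_T[X]\le C_T(1+H^6)$. So $I_T[X]$ is uniformly integrable, and $\langle I_T[X]\rangle\to\langle I_T[B]\rangle$.

Put $\tilde\delta=\tau\delta_1/D_1$. For $T\ge2$ we claim that

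$$\tilde\delta^2T\le\langle I_T[X]\rangle\le(\tilde\delta\sqrt T+C)^2, \tag{16}$$

with $C$ independent of $\tau$ and $T$.

For the left inequality, join the minimizers on consecutive intervals of length $T$, and average $Y-X$ over the position of the partition. This gives an admissible stationary $\xi$, and Jensen's inequality applies.

For the right inequality, take $Y=X+\xi$ with the optimal $\xi$, rescaled like $X$. On $[0,1]$ replace $Y$ by $(1-t)Z+tY$, where $Z$ is the minimizer for $I_1$, and do the same at the other end. The new path is admissible. Its slope exceeds $|Y'|$ by at most $|Z'|+2$, and only on those two intervals. This proves (16).

Letting $\tau\to\infty$ and then $T\to\infty$, we obtain from (15)

$$\delta_1=(\pi/\sqrt{24})(D_1/\tau)[1+o(1)]. \tag{17}$$

The same holds for the corresponding quantity $\delta_2$ of the second array.

*Crossings.* Take any admissible $\xi$ in two dimensions. The conditional average of $f+\operatorname{div}\xi$ given the first array has the form $g_1+\bar\xi'$ with $|\bar\xi|\le\tau$. The analogous statement holds for the second array. These two projections are orthogonal, so $\delta(f)^2\ge\delta_1^2+\delta_2^2$.

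For the reverse bound we show that absorbing $pq$ uses a negligible part of the step energy. Use units with $h_0=E'=1$. Let $p_t,q_t$ be $p,q$ evolved by the heat equation for time $t$.

The $j$th derivative of the smoothed kernel has $L^1$ norm $O((1+t)^{-j/2})$ and supremum $O((1+t)^{-(j+1)/2})$. The cumulant formula then gives, for $j\le2$ and every $n$,

$$\|\partial^jp_t\|_n+\|\partial^jq_t\|_n\le C_n(1+t)^{-1/4-j/2}.$$

Set $\eta=\int_0^{\tau^4}\nabla(p_tq_t)\,dt$. Then

$$\|\operatorname{div}\eta+pq\|=\|p_{\tau^4}q_{\tau^4}\|=O(\tau^{-2}),\qquad \|\eta_i\|_{12}=O(\ln\tau),\qquad\|\partial_i\eta_i\|_4=O(1).$$

Clip each $\eta_i$ at $\pm\tau^{1/2}$, and call the result $\tilde\eta$. By the Hölder and Markov inequalities, this changes the divergence in rms norm by at most

$$\sum_i\|\partial_i\eta_i\|_4\Pr\left(|\eta_i|\ge\tau^{1/2}\right)^{1/4}=O(\tau^{-3/2}\ln^3\tau).$$

Now take $\xi=(\xi_1(x),\xi_2(y))-\nu\tilde\eta$, where $\xi_1,\xi_2$ are the one-array optimizers for step energy $\tau-|\nu|\tau^{1/2}$. This field is admissible. By (17),

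$$\|f+\operatorname{div}\xi\|=(\delta_1^2+\delta_2^2)^{1/2}+o(1/\tau),$$

which proves (14). ∎

Two physical effects left out of (2) can be controlled. First, (6) uses only that $J$ is convex and nonnegative. Adding a stiffness term $\frac12\gamma\langle|\nabla\phi|^2\rangle$ adds $O(\ln h)$ under the square root in (6), so (9) and (10) are unchanged.

Second, the leading elastic feedback of the profile [2] adds to $f$ a linear term in $\phi$. Its Fourier multiplier is bounded by $A|k|$, with $A$ of order $\sigma^2/E'$. Let $\phi_A$ be the solution with this term and with $\gamma>0$, and let $e$ be its difference from the solution without feedback. Monotonicity of $\kappa$ gives

$$\tfrac12\partial_h\|e\|^2\le m\left(A\|\phi_A\|\|\nabla e\|-\gamma\|\nabla e\|^2\right)\le\frac{mA^2}{4\gamma}\|\phi_A\|^2 .$$

The feedback is therefore a small correction while $h\ll\gamma/(mA^2)$. For sufficiently fast deposition this leaves a wide range above $h_\times$ in which (9) applies.

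We can now compare with the superlattices of [1]. Theorem 1 gives flat coherent layers, and it gives roughening as soon as a random grid appears. Theorem 2(c) gives a bilayer roughness proportional to $N^{1/2}$, provided the averaged stress is not zero; the measured exponent is 0.51. Equation (10) gives a correlation half-width of twice the thickness, which is of the order reported.

This agreement does not identify the mechanism in those samples, for three reasons.

- The dislocations were not imaged in [1], and YBCO can also relax by twinning [20].
- The step energy is not known, so we cannot say that a 100 nm stack is thicker than $h_\times$.
- Independent thickness errors in successive bilayers also give an exponent of 1/2. The period fluctuation in [1], 6 Å, is as large as the roughness of the first bilayer, which suggests that such errors contribute.

The theory offers tests that separate the two explanations. One is the Lorentzian (10), whose width grows linearly with thickness. Another is the dependence on the relaxed fraction $\theta=\rho b/\varepsilon$ of a square grid. By (9), the coefficient of $h$ in $w^2$ is proportional to $\theta(1-\theta)^2$. It vanishes for coherent and for fully relaxed films, and peaks at one-third relaxation.

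The growth laws assume a frozen network and attachment-limited transport. They omit deposition noise, nucleation barriers and spiral growth. Other transport laws would change the rates, but not the threshold of Theorem 1.

In summary, a relaxed faceted film loses its flat surface when the step energy falls below the threshold (1). Periodic networks have a finite threshold and allow 2D growth to resume. Random grids exceed every step energy, however dilute they are. They produce 3D growth with the initial rate (14) at large step energy, followed by the square-root law (9).

## REFERENCES

[1] M. Varela, W. Grogger, D. Arias, Z. Sefrioui, C. León, L. Vazquez, C. Ballesteros, K. M. Krishnan, J. Santamaría, Phys. Rev. B **66**, 174514 (2002).

[2] R. J. Asaro, W. A. Tiller, Metall. Trans. **3**, 1789 (1972); M. A. Grinfeld, Sov. Phys. Dokl. **31**, 831 (1986).

[3] J. Tersoff, F. K. LeGoues, Phys. Rev. Lett. **72**, 3570 (1994).

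[4] M. Bonacini, arXiv:1308.1537.

[5] J. W. P. Hsu, E. A. Fitzgerald, Y. H. Xie, P. J. Silverman, M. J. Cardillo, Appl. Phys. Lett. **61**, 1293 (1992).

[6] F. Jonsdottir, L. B. Freund, Mech. Mater. **20**, 337 (1995).

[7] F. Rovaris *et al.*, Phys. Rev. B **100**, 085307 (2019).

[8] L. F. Peña *et al.*, arXiv:2601.05553.

[9] A. M. Andrews, J. S. Speck, A. E. Romanov, M. Bobeth, W. Pompe, J. Appl. Phys. **91**, 1933 (2002).

[10] I. Fonseca, N. Fusco, G. Leoni, M. Morini, arXiv:1605.08432.

[11] Y. Imry, S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[12] Y. Meyer, *Oscillating Patterns in Image Processing and Nonlinear Evolution Equations* (AMS, 2001).

[13] J. E. Taylor, J. W. Cahn, J. Stat. Phys. **77**, 183 (1994).

[14] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert* (North-Holland, 1973), Chap. III.

[15] V. M. Kaganer, R. Köhler, M. Schmidbauer, R. Opitz, B. Jenichen, Phys. Rev. B **55**, 1793 (1997).

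[16] A. K. Head, Proc. Phys. Soc. B **66**, 793 (1953).

[17] M. Lifshits, E. Setterqvist, arXiv:1405.1651, Theorem 1.1.

[18] M. A. Lifshits, A. A. Podchishchailov, arXiv:2411.04690.

[19] V. P. Leonov, A. N. Shiryaev, Theory Probab. Appl. **4**, 319 (1959).

[20] J. L. Maurice, O. Durand, M. Drouet, J. P. Contour, Thin Solid Films **319**, 211 (1998).
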